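\documentclass[twoside,notitlepage,12pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage[all]{xy}
\newdir{ >}{{}*!/-9pt/@{>}}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\fK}{{\mathfrak K}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\fC}{{\mathfrak C}}
\newcommand{\sK}{\sigma\fK}
\newcommand{\sKL}{\sigma(\fK,\fL)}
\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\ensuremath{(\mathfrak H)}}
\newcommand{\Hx}[1]{\ensuremath{(\mathfrak H_{#1})}}
\newcommand{\Hw}{\ensuremath{(\mathfrak H_3^-)}}
\newcommand{\separator}{\begin{center}***\end{center}}

\title{Retracts of \fra\ limits, one square at a time}
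\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Kubi\'s's theorem that the retracts of a \fra\ sequence are exactly the injective sequences. The embedding and the retraction are built together in a single induction, with one amalgamation at each step. The proof uses only a special case of the amalgamated extension property, and an example shows that this special case is strictly weaker.
\end{abstract}

\tableofcontents

\section{Introduction}

The rational order and the random graph are the best known instances of a construction due to \fra~\cite{F}, which turns a suitable class of finite structures into a countable homogeneous structure, the \emph{\fra\ limit} of the class. Droste and G\"obel~\cite{DG}, and later Kubi\'s~\cite{Kseq}, carried this construction over to abstract categories. A countable structure built from members of the class always embeds into the limit. It is more delicate to decide when it embeds as a retract, that is, as the image of an idempotent endomorphism.

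\separator

Dolinka~\cite{D} showed that, for certain classes of models, the retracts of the limit are the countable algebraically closed structures. Kubi\'s~\cite[Theorem 2.7]{K} obtained the general statement: for a pair of categories with appropriate amalgamation properties, the retracts of a \fra\ sequence are the injective sequences. The hard part of his proof, \cite[Lemma 2.6]{K}, fills in an infinite triangular array of amalgamation squares. Each row is produced by an inner induction, and each entry carries its own arrow into the prospective retract.

Other approaches have appeared since. Pech and Pech~\cite{PP} develop \fra\ theory in comma categories and use it to describe the retracts of a countable homogeneous structure that come from universal homogeneous retractions. Ma\v sulovi\'c~\cite{M} characterizes retracts by means of Kat\v etov functors. Lupini~\cite[Section 3]{L} proves an approximate version for classes of metric structures from functional analysis. Each of these works has its own setting and first sets up additional machinery.

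In this note we prove the theorem of~\cite{K} in its full generality, directly from the definitions. Suppose that a stage of a sequence $X$ has been embedded into a stage $u$ of the \fra\ sequence, and that $u$ has been mapped back to $X$. This map lands in a later stage of $X$. We amalgamate $u$ with \emph{that very stage}, absorb the amalgam into the \fra\ sequence, and extend the map back to $X$ by injectivity. We are then in the starting position again, further along both sequences. Thus the array and the inner induction disappear, and no auxiliary \fra\ limit, functor or pushout takes their place. The whole construction is the one diagram of Lemma~\ref{step}. Moreover, the amalgamated extension property is needed only when one of its two homomorphisms is an identity, so the theorem holds for more pairs of categories than were covered in~\cite{K}.

The pattern of the induction is the classical one for embedding a countable structure into a \fra\ limit (see~\cite{F,Kseq}). The idea of amalgamating objects together with their arrows into $X$ comes from \cite[Lemma 2.5]{K}, and it also underlies~\cite{PP}. The easy direction of the theorem is proved as in~\cite{K}. What is new here, as far as we know, is the reduction to one square per step and the weaker hypothesis.

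\subsection{Categories of sequences}

We follow the notation of~\cite{K}. A \emph{sequence} $X$ in a category $\fC$ consists of objects $x_n$ ($n\in\omega$) and \emph{bonding arrows} $x_n^m\colon x_n\to x_m$ ($n\leqslant m$) forming a functor $\omega\to\fC$. An arrow $X\to Y$ is represented by a family of $\fC$-arrows $f_n\colon x_n\to y_{\varphi(n)}$ commuting with the bonding arrows, where $\varphi$ is non-decreasing. Two families represent the same arrow if, for each $n$, their $n$th members become equal after composing with bonding arrows into some $y_m$. (This is the equivalence relation generated by the identifications made in~\cite{K}.) The resulting category is $\sigma\fC$. Objects of $\fC$ are viewed as constant sequences, and $x_n^\infty\colon x_n\to X$ is the canonical arrow.

Two formal properties of $\sigma\fC$ will be used. For countable structures they say that a finitely generated substructure of the union of a chain lies in one of its members, and that a chain of maps has a union.

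\begin{enumerate}
\item[(S1)] Each arrow from an object $a$ of $\fC$ to $Y$ equals $y_m^\infty\circ f$ for some $m$ and some $\fC$-arrow $f\colon a\to y_m$. If $y_m^\infty\circ f=y_m^\infty\circ f'$, then $y_m^l\circ f=y_m^l\circ f'$ for all large $l$.
\item[(S2)] If $p_0<p_1<\cdots$ and the arrows $F_n\colon x_{p_n}\to Y$ satisfy $F_{n+1}\circ x_{p_n}^{p_{n+1}}=F_n$, then there is exactly one $F\colon X\to Y$ with $F\circ x_{p_n}^\infty=F_n$ for all $n$.
\end{enumerate}

Property (S1) and the uniqueness in (S2) restate the definition. For the existence in (S2), use (S1) to write $F_n=y_{m_n}^\infty\circ f_n$, with $m_n$ growing so fast that the $f_n$ commute with the bonding arrows. The family $f_n\circ x_n^{p_n}$ then represents $F$.

\subsection{\fra\ sequences}

A sequence $U$ in a category $\fK$ is \emph{\fra} if the following hold.
\begin{enumerate}
\item[(F1)] Every object of $\fK$ has a $\fK$-arrow into some $u_q$.
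\item[(F2)] Given a $\fK$-arrow $s\colon u_q\to w$, one can find $q'\geqslant q$ and a $\fK$-arrow $g\colon w\to u_{q'}$ with $g\circ s=u_q^{q'}$.
\end{enumerate}
Composing $g$ with a bonding arrow, we can always arrange that $q'>q$.

When $\fK$ is a subcategory of $\fL$, we write $\sKL$ for the full subcategory of $\sigma\fL$ whose objects are the sequences in $\fK$. The reader may think of $\fK$-arrows as embeddings and of $\fL$-arrows as homomorphisms. Below, an arrow into a sequence is an arrow of $\sKL$ unless stated otherwise. In diagrams, $\fK$-arrows are drawn with a tail.

\section{Main result}

The hypotheses of~\cite{K} on a pair of categories $\langle\fK,\fL\rangle$ are as follows.

\begin{enumerate}
\item[\Hx0] $\fK$ is a subcategory of $\fL$ containing all objects of $\fL$.
\item[\Hx1] Any two objects have $\fK$-arrows into a common object, and any two $\fK$-arrows with a common domain can be completed to a commutative square in $\fK$.
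\item[\Hx2] (\emph{Mixed amalgamation.}) For a $\fK$-arrow $i\colon c\to a$ and an $\fL$-arrow $f\colon c\to b$, there are a $\fK$-arrow $k\colon b\to w$ and an $\fL$-arrow $f'\colon a\to w$ with $f'\circ i=k\circ f$.
\item[\Hx3] (\emph{Amalgamated extension.}) For $\fK$-arrows $j\colon c\to a$, $i\colon c\to b$ and $\fL$-arrows $f\colon a\to x$, $f'\colon b\to x$ with $f\circ j=f'\circ i$, there are $\fK$-arrows $s\colon a\to w$, $t\colon b\to w$, $e\colon x\to y$ and an $\fL$-arrow $h\colon w\to y$ with
$$s\circ j=t\circ i,\qquad h\circ s=e\circ f,\qquad h\circ t=e\circ f'.$$
\end{enumerate}

\begin{df}
The conjunction of \Hx0--\Hx3 is called \emph{property \HH}. We write \Hw\ for the special case of \Hx3 in which $x=b$ and $f'=\id_b$.
\end{df}

\begin{df}
A sequence $X$ in $\fK$ is \emph{$\fK$-injective in $\sKL$} if arrows into $X$ extend along $\fK$-arrows: for each $\fK$-arrow $i\colon a\to b$ and each $F\colon a\to X$, some $G\colon b\to X$ satisfies $G\circ i=F$.
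\end{df}

Given a \fra\ sequence $U$ and a sequence $X$ in $\fK$, by a \emph{partial retraction} we mean a pair $\langle j,r\rangle$, where $j\colon x_p\to u_q$ is a $\fK$-arrow and $r\colon u_q\to X$ satisfies $r\circ j=x_p^\infty$. The next lemma contains the entire construction.

\begin{lemma}\label{step}
Assume \Hx0 and \Hw. Let $U$ be a \fra\ sequence in $\fK$ and let $X$ be $\fK$-injective in $\sKL$. For every partial retraction $j\colon x_p\to u_q$, $r\colon u_q\to X$ there is a partial retraction $j'\colon x_{p'}\to u_{q'}$, $r'\colon u_{q'}\to X$ with $p'>p$, $q'>q$ and
$$j'\circ x_p^{p'}=u_q^{q'}\circ j,\qquad r'\circ u_q^{q'}=r.$$
\end{lemma}

\begin{proof}
By (S1), we can write $r=x_{p'}^\infty\circ f$ for an $\fL$-arrow $f\colon u_q\to x_{p'}$, with $p'>p$ so large that $f\circ j=x_p^{p'}$. We build the following diagram from left to right.
$$\xymatrix@C=3.2em{
x_p \ar@{ >->}[d]_j \ar@{ >->}[r]^{x_p^{p'}} & x_{p'} \ar@{ >->}[d]_t \ar@{ >->}[r]^e & y \ar[r]^P & X \\
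u_q \ar@{ >->}[r]_s & w \ar[ur]_h \ar@{ >->}[r]_g & u_{q'} \ar[ur]_{r'} &
}$$
Condition \Hw, applied to $j$, $x_p^{p'}$ and $f$, gives $\fK$-arrows $s,t,e$ and an $\fL$-arrow $h$ with
$$s\circ j=t\circ x_p^{p'},\qquad h\circ s=e\circ f,\qquad h\circ t=e.$$
Condition (F2) gives $q'>q$ and a $\fK$-arrow $g$ with $g\circ s=u_q^{q'}$. Injectivity of $X$ gives $P$ with $P\circ e=x_{p'}^\infty$, and then $r'$ with $r'\circ g=P\circ h$. Put $j'=g\circ t$, which is a $\fK$-arrow. Then
\begin{align*}
r'\circ j'&=P\circ h\circ t=P\circ e=x_{p'}^\infty,\\
j'\circ x_p^{p'}&=g\circ s\circ j=u_q^{q'}\circ j,\\
r'\circ u_q^{q'}&=P\circ h\circ s=P\circ e\circ f=x_{p'}^\infty\circ f=r.\qedhere
\end{align*}
\end{proof}

Under property \HH, the following is \cite[Theorem 2.7]{K}.

\begin{theorem}\label{main}
Suppose that $\langle\fK,\fL\rangle$ has property \HH, or merely satisfies \Hx0, \Hx2 and \Hw. If $U$ is a \fra\ sequence in $\fK$, then for every sequence $X$ in $\fK$ these three conditions are equivalent.
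\begin{enumerate}
\item[{\rm(a)}] $X$ is $\fK$-injective in $\sKL$.
\item[{\rm(b)}] $R\circ J=\id_X$ for some $J\colon X\to U$ in $\sK$ and some $R\colon U\to X$ in $\sKL$.
\item[{\rm(c)}] $R\circ J=\id_X$ for some $J\colon X\to U$ and $R\colon U\to X$, both in $\sKL$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b) By (F1) there is a $\fK$-arrow $j_0\colon x_0\to u_{q_0}$, and by injectivity there is $r_0$ with $r_0\circ j_0=x_0^\infty$. Starting from this pair and iterating Lemma~\ref{step}, we obtain partial retractions $j_n\colon x_{p_n}\to u_{q_n}$, $r_n\colon u_{q_n}\to X$, each extending the previous one, with $p_n$ and $q_n$ strictly increasing. By (S2), used in $\sK$ and in $\sigma\fL$ respectively, there are $J\colon X\to U$ in $\sK$ and $R\colon U\to X$ in $\sKL$ with
$$J\circ x_{p_n}^\infty=u_{q_n}^\infty\circ j_n,\qquad R\circ u_{q_n}^\infty=r_n.$$
Hence $R\circ J\circ x_{p_n}^\infty=r_n\circ j_n=x_{p_n}^\infty$ for all $n$, and the uniqueness in (S2) gives $R\circ J=\id_X$.

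(b)$\implies$(c) Every arrow of $\sK$ is an arrow of $\sKL$.

(c)$\implies$(a) Let $i\colon a\to b$ be a $\fK$-arrow and let $F\colon a\to X$. By (S1), $J\circ F=u_q^\infty\circ f$ for some $\fL$-arrow $f$. By \Hx2, there are a $\fK$-arrow $k\colon u_q\to w$ and an $\fL$-arrow $f'\colon b\to w$ with $f'\circ i=k\circ f$. By (F2), there is $g\colon w\to u_{q'}$ with $g\circ k=u_q^{q'}$. Then $G=R\circ u_{q'}^\infty\circ g\circ f'$ satisfies
$$G\circ i=R\circ u_{q'}^\infty\circ g\circ k\circ f=R\circ u_q^\infty\circ f=R\circ J\circ F=F.\qedhere$$
\end{proof}

\subsection{An extension of the main result}

The triangular array of~\cite{K} proves a factorization statement, of which (a)$\implies$(b) is the case $F=\id_X$. We did not need that statement, but with the full condition \Hx3 it follows from the same diagram.

\begin{prop}[{\cite[Lemma 2.6]{K}}]
Assume \Hx0 and \Hx3. Let $U$ be a \fra\ sequence in $\fK$ and let $F\colon X\to A$ be an arrow of $\sKL$ with $A$ $\fK$-injective. Then $F=R\circ J$ for some $J\colon X\to U$ in $\sK$ and some $R\colon U\to A$ in $\sKL$.
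\end{prop}

\begin{proof}
Consider pairs consisting of a $\fK$-arrow $j\colon x_p\to u_q$ and an arrow $r\colon u_q\to A$ with $r\circ j=F\circ x_p^\infty$. One exists for $p=0$, by (F1) and injectivity. Given such a pair, let $p'=p+1$. By (S1), for large $m$ we have $r=a_m^\infty\circ f$ and $F\circ x_{p'}^\infty=a_m^\infty\circ f'$, where $f\circ j=f'\circ x_p^{p'}$. Take $s,t,e,h$ from \Hx3, choose $P$ with $P\circ e=a_m^\infty$, and define $g,r',j'$ as in Lemma~\ref{step}. The same three computations give $r'\circ j'=F\circ x_{p'}^\infty$ and show that $\langle j',r'\rangle$ extends $\langle j,r\rangle$. Now iterate and apply (S2) as in Theorem~\ref{main}.
\end{proof}

\section{Examples}

The proof of Theorem~\ref{main} is complete, and this section only concerns its hypotheses. In both examples the objects form a \fra\ class of finite structures, $\fK$ consists of the embeddings, and $\fL$ consists of the homomorphisms. So a \fra\ sequence exists, sequences can be identified with their unions, and the arrows of $\sKL$ are the homomorphisms between these unions. Graphs have no loops.

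First, \Hw\ is strictly weaker than \Hx3, even in the presence of the other axioms. Hence Theorem~\ref{main} properly extends \cite[Theorem 2.7]{K}.

\begin{ex}
Take the finite disjoint unions of complete graphs in which some components are \emph{marked} by a unary predicate, and every unmarked component has at most two vertices. A homomorphism is one-to-one on each component and sends marked vertices to marked ones.

Joint embedding is given by disjoint unions. To amalgamate $a$ and $b$ over $c$, consider for each component of $c$ the components of $a$ and $b$ containing it, and embed the smaller into the larger over $c$. Keep all other components disjoint. This proves \Hx1.

For \Hx2, let $c\subseteq a$ and $f\colon c\to b$. Enlarge $b$ to $w$ so that there is a marked component, all marked components have at least $|a|$ vertices, and all unmarked ones have two. Then $f$ extends to a homomorphism $a\to w$, component by component.

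For \Hw, let $c$ be a substructure of both $a$ and $b$, and let $f\colon a\to b$ fix $c$ pointwise. Write $a=a_0\sqcup a_1$, where $a_0$ is the union of the components meeting $c$. Since $f$ fixes $c$, it sends distinct components of $a_0$ into distinct components of $b$ with the same marking, so $f|_{a_0}$ is an embedding. Take $w=b\sqcup a_1$, let $t$ be the inclusion, and put
$$s=f|_{a_0}\cup\id_{a_1},\qquad h=\id_b\cup f|_{a_1},\qquad e=\id_b.$$

However, \Hx3 fails. Let $a=\{v,\alpha\}$ and $b=\{v,\beta\}$ be unmarked edges, let $c=\{v\}$, and let $f,f'$ be the inclusion maps into the marked triangle $x=\{v,\alpha,\beta\}$. An unmarked vertex has at most one neighbour, so every amalgam has $s(\alpha)=t(\beta)$. This would force $e(\alpha)=e(\beta)$, which is impossible for an embedding $e$.
\end{ex}

Second, \Hw\ cannot simply be omitted.

\begin{ex}
Take the finite graphs with no independent set of size three. Their \fra\ limit $U$ is the complement of Henson's triangle-free graph~\cite{H}. Joining all of $a\setminus c$ to all of $b\setminus c$ proves \Hx1. For \Hx2, given $c\subseteq a$ and $f\colon c\to b$, add the vertices of $a\setminus c$ to $b$ and join each of them to every other vertex.

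Let $X$ be the complement of a countably infinite perfect matching. Thus each vertex $v$ is adjacent to all other vertices except its partner $v'$. Every finite subset of $X$ is completely joined to an infinite clique, so $X$ is $\fK$-injective.

Suppose that $X$ is a retract of $U$. Then we may assume that $X$ is an induced subgraph of $U$ and that a homomorphism $R\colon U\to X$ fixes $X$ pointwise. The graph $U$ has an induced subgraph with three vertices and one edge, while $X$ has none, so there is $u\in U\setminus X$. Let $v=R(u)$. As $v$ is adjacent to neither $v$ nor $v'$, the same holds for $u$. Hence $\{u,v,v'\}$ is independent, a contradiction.
\end{ex}

\begin{thebibliography}{9}

\bibitem{D} {\sc I. Dolinka}, {\it A characterization of retracts in certain \fra\ limits}, Math. Log. Q. 58 (2012), 46--54.

\bibitem{DG} {\sc M. Droste, R. G\"obel}, {\it A categorical theorem on universal objects and its application in abelian group theory and computer science}, Contemp. Math. 131, Part 3 (1992), 49--74.

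\bibitem{F} {\sc R. \fra}, {\it Sur l'extension aux relations de quelques propri\'et\'es des ordres}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 363--388.

\bibitem{H} {\sc C. W. Henson}, {\it A family of countable homogeneous graphs}, Pacific J. Math. 38 (1971), 69--83.

\bibitem{Kseq} {\sc W. Kubi\'s}, {\it \fra\ sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic 165 (2014), 1755--1811; arXiv:0711.1683.

\bibitem{K} {\sc W. Kubi\'s}, {\it Injective objects and retracts of \fra\ limits}, Forum Math. 27 (2015), 807--842; arXiv:1107.4620. Statement numbers refer to the arXiv version.

\bibitem{L} {\sc M. Lupini}, {\it \fra\ limits in functional analysis}, Adv. Math. 338 (2018), 93--174; arXiv:1510.05188.

\bibitem{M} {\sc D. Ma\v sulovi\'c}, {\it Retracts of ultrahomogeneous structures in the context of Kat\v etov functors}, Demonstratio Math. 48 (2015), 562--577.

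\bibitem{PP} {\sc C. Pech, M. Pech}, {\it Universal homomorphisms, universal structures, and the polymorphism clones of homogeneous structures}, arXiv:1302.5692.

\end{thebibliography}

\end{document}
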